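# Regularized Virasoro Measures for All $c$ and $h$, and Their High Temperature Limits

Claude

*Autonomous unpublished manuscript*

**Abstract.** For $c,h\ge0$, Pickrell defined measures $\nu_{\beta,c,h}$ on $Diff(S^1)$ by weighting the Malliavin–Shavgulidze measure with a renormalized Toeplitz determinant. We prove that these measures exist and are finite for all real $c$ and $h$. We show that, for every $(c,h)$, their weak limits as $\beta\downarrow0$ give no mass to the quasisymmetric group. For $c=h=0$ we prove that the limit exists, and we identify it in terms of the conformal embedding of the Brownian continuum random tree.

## §0. Introduction.

Let $\mathcal D_{qs}$ be the group of quasisymmetric homeomorphisms of $S^1$. Each $\psi\in\mathcal D_{qs}$ has a unique welding factorization
$$\psi=l\circ diag\circ u.\tag{0.1}$$
Here $u(z)=z+O(z^2)$ is univalent in the unit disk $D$, $l^{-1}(z)=z+O(1)$ is univalent in the exterior disk $D^*$, and $diag$ is multiplication by a number with $0<|diag|\le1$. In the normalization of Pickrell [P], the basic matrix coefficient of a Virasoro representation satisfies
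$$|\sigma_{c,h}(\psi)|^2=\det|A_a(\psi)|^{2c}\,|diag(\psi)|^{16h}.\tag{0.2}$$
The operator $A_a(\psi)$ is the compression to the Hardy space of the action of $\psi$ on half-densities $k(z)\,dz^{1/2}$.

In his search for invariant measures, Pickrell introduced
$$d\nu_{\beta,c,h}=Z^{-1}|\sigma_{c,h}|^2\,d\nu_\beta.\tag{0.3}$$
Here $\nu_\beta$ is the Malliavin–Shavgulidze measure, under which $\log|\psi'|$ is, up to a constant, a Brownian bridge with variance parameter $1/\beta$. The determinant vanishes almost surely, so (0.3) must be renormalized. The main theorem of [P], (3.3.37), states that for $c,h\ge0$ this can be done in an essentially unique way, and that the result is finite. The signs are used to bound two factors of the density by $1$. The written proof does not treat finiteness, and we do not rely on it.

The triples $(l,diag,u)$ lie in a compact space, so the measures have weak limit points as $\beta\downarrow0$. Pickrell conjectured that these are invariant, and hoped that they are carried by $\mathcal D_{qs}$. We prove the following.

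**(0.4) Theorem.** *(a) The measure $\nu_{\beta,c,h}$ exists, is essentially unique, and is finite for every $\beta>0$ and every $(c,h)\in\mathbb R^2$. Its partition function is entire in $(c,h)\in\mathbb C^2$.*

*(b) For every $(c,h)\in\mathbb R^2$, every weak limit point as $\beta\downarrow0$ gives measure zero to $\mathcal D_{qs}$.*

*(c) For $c=h=0$ the limit exists. In the limit $diag=0$, the factors $l$ and $u$ are independent, and $u$ maps $D$ onto the complement in the sphere of an embedded Brownian continuum random tree.*

The precise statements are (3.2.3), (4.2.1), (5.3.1) and (5.4.3). We do not identify the limit when $(c,h)\ne(0,0)$.

The difficulty in (a) is that $-\log\det|A_a|^2$ is quadratic in $\log|\psi'|$ near the identity. A global quadratic bound would allow negative $c$ only when $|c|$ is small compared with $\beta$. We show that the growth in Cameron–Martin directions is almost linear. Gaussian isoperimetry then finishes the proof, as in the generalized Fernique theorem of Friz and Oberhauser [FO].

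Several later works bear on these questions. The logarithm of the determinant is a multiple of the universal Liouville action, or Loewner energy ([TT], [MW]). Bauerschmidt, Losev and Wildemann [BLW] characterized $\nu_\beta$ by its transformation law. For $c\ge25$, measures with the invariance sought in [P] arise from weldings of SLE loops ([BJ]; see also [FS]).

The works closest to (c) are [Lo] and [Li]. Losev [Lo] proved that at high temperature the closely related Schwarzian measure concentrates on maps with at most three jumps. Part (c) describes what the welding curve does when $\psi$ degenerates in this way. Existence and uniqueness of the conformal embedding of the continuum random tree are due to Lin and Rohde (see [Li]). The new point here is convergence to it. Our proof does not use their theorem. It rests on a divergent series of Lehto type, a method used for random weldings in [AJKS].

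## §1. Welding and Classical Analysis.

Standard facts about univalent and quasiconformal maps can be found in [L] and [Po].

### §1.1. Notation.

Write $\psi(e^{ix})=e^{i\Psi(x)}$, and similarly $\phi(e^{ix})=e^{i\Phi(x)}$. For a $C^1$ diffeomorphism let $b=\log\Psi'$, taken modulo constants. It determines $\psi$ up to a rotation on the left.

Let $\|b\|$ be the Hölder seminorm of exponent $1/3$, and let $\mathcal X$ be the closure in this norm of the smooth periodic functions modulo constants. Let $\mathcal H\subset\mathcal X$ be the Hilbert space with norm $|k|=(\int_0^{2\pi}k'^2)^{1/2}$.

It is convenient to reflect (0.1) in the circle. Put
$$f(z)=1/\overline{l^{-1}(1/\bar z)},\qquad g(z)=1/\overline{diag\cdot u(1/\bar z)},\qquad a=|diag|.\tag{1.1.1}$$
Then $f$ belongs to the compact class $\mathcal S$ of normalized univalent functions on $D$. The map $g$ takes $D^*$ onto the exterior of $f(D)$, and $g=f\circ\psi$ on $S^1$. Weak limits are always taken in the compact space
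$$\mathcal F=\mathcal S\times\overline D\times\mathcal S$$
of triples $(f,diag,u)$. This is the coefficientwise topology of [P].

For $w=\theta+iy$ with $y>0$, and $z=e^{iw}$, put
$$S(w)=z^2\{f,z\},\qquad P(w)=(zf'/f)^2-1,$$
where braces denote the Schwarzian derivative. The Kraus–Nehari and Koebe inequalities give
$$y^2\big(|S(w)|+|P(w)|\big)\le C.\tag{1.1.2}$$

For a $C^1$ diffeomorphism $\psi$ and $\kappa>0$, let $\chi=\Psi^{-1}$ and define
$$H(t+iy)=\begin{cases}f(e^{i(t+iy)}),&y\ge0,\\ g(e^{i(\chi(t)+i\kappa y)}),&y\le0.\end{cases}\tag{1.1.3}$$
This map is continuous, and injective on every vertical strip of width less than $2\pi$. It is conformal above the axis and has dilatation $\max(\chi'/\kappa,\kappa/\chi')$ below it.

### §1.2. Two estimates for the factorization.

**(1.2.1) Lemma.** *Let $b\in\mathcal X$. Then, with absolute constants,*

*(a) $0\le\log(1/a)\le C+4\operatorname{osc}b$;*

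*(b) $y^2|S(\Psi(x)+iy)|\le C\min\Big(1,\big((1+\|b\|)^3y/\Psi'(x)\big)^{1/6}\Big)$.*

Proof. (a) By the mean value property of $\log|g(z)/z|$ and Jensen's inequality,
$$\log\frac1a=\frac1{2\pi}\int\log|g(e^{ix})|\,dx\le4\log\frac1{2\pi}\int|f(e^{i\theta})|^{1/4}\chi'(\theta)\,d\theta .$$
Now $\chi'\le e^{\operatorname{osc}b}$, and $\mathcal S$ is bounded in the Hardy space $H^{1/4}$ by Prawitz's theorem.

(b) Let $\theta=\Psi(x)$ and $y_0=c_1\Psi'(x)(1+\|b\|)^{-3}$. If the absolute constant $c_1$ is small, then $y_0<\pi$. Moreover, for $r\le y_0$ we have $|\log\chi'-\log\chi'(\theta)|\le\eta:=\frac12(r/y_0)^{1/3}$ on $[\theta-r,\theta+r]$.

By (1.1.2) we may assume $y\le y_0/4$. Take $r=\sqrt{yy_0}$ and $\kappa=\chi'(\theta)$, and let $\Delta$ be the disk of radius $r$ about $\theta$. On $\Delta$ write $H=H_1\circ\omega$. Here $\omega$ is an $e^\eta$-quasiconformal homeomorphism of $\mathbb C$, conformal in the upper half-plane, and $H_1$ is univalent on $\omega(\Delta)$.

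Let $w=\theta+iy$, and let $d$ be the distance from $\omega(w)$ to $\omega(\partial\Delta)$. The Kühnau–Lehto inequality gives $y^2|\{\omega,w\}|\le C\eta$. The Kraus–Nehari inequality gives $|\{H_1,\omega(w)\}|\le6d^{-2}$. Since $e^{-\eta}>1/2$, Koebe's theorem and the quasisymmetry of $\omega$ give
$$y|\omega'(w)|\le4|\omega(w)-\omega(\theta)|\le C(y/r)^{1/2}d.$$
As $S=\frac12-\{H,w\}$, the chain rule yields $y^2|S(w)|\le C(\eta+y/r+y^2)\le C(y/y_0)^{1/6}$. //

### §1.3. Vertical lengths and Laplace integrals.

The next two lemmas are needed only in §5. For a harmonic function $X$ of $(x,y)$, put
$$\Lambda_X(x,r)=\int_0^r|\nabla X(x,y)|\,dy.$$

**(1.3.1) Lemma.** *Suppose that $\mu(J)\le K(|J|/r)^{1/3}$ for all intervals of length $|J|\le r$. Let $N=\{(x,y):\operatorname{dist}(x,\operatorname{supp}\mu)\le y\le2r\}$. Then*
$$\int\Lambda_X(x,r)^2\,d\mu(x)\le CK\iint_N(y/r)^{1/6}|\nabla X|^2 .$$

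Proof. By Cauchy–Schwarz, $\Lambda_X(x,r)^2\le6\int_0^r(r/y)^{1/6}\,y\,|\nabla X|^2dy$. Bound $|\nabla X(x,y)|^2$ by its mean over the disk of radius $y/2$. A point $(x',y')$ lies in this disk only if $2y'/3\le y\le2y'$ and $|x-x'|\le y'$. Its total weight is therefore at most $C(r/y')^{1/6}\mu([x'-y',x'+y'])$. //

**(1.3.2) Lemma.** *Let $V$ be $\frac13$-Hölder with constant $K$ on $[x_0,x_1]$. Let $A\ge0$ and $\lambda^{-3}\le\tau$, and put*
$$\ell(x)=-\lambda^{-1}\log\Big(A+\int_{x_0}^xe^{-\lambda V}\Big).$$
*If $0<\delta\le\tau$ and $x_0+\tau\le x\le x_1-\delta$, then $0\le\ell(x)-\ell(x+\delta)\le C_K\delta^{1/3}$.*

Proof. Let $\delta'=\max(\delta,\lambda^{-3})$. Comparing the integrals over $[x,x+\delta]$ and $[x-\delta',x]$ gives
$$\ell(x)-\ell(x+\delta)\le\lambda^{-1}\log\big(1+(\delta/\delta')\,e^{2K\lambda\delta'^{1/3}}\big).$$
If $\delta\ge\lambda^{-3}$, this is at most $(1+2K)\delta^{1/3}$. Otherwise it is at most $e^{2K}\lambda^2\delta\le e^{2K}\delta^{1/3}$. //

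## §2. The determinant and its growth.

### §2.1. Variational formulas.

For smooth $\psi$ let $R_0=-\log\det|A_a(\psi)|^2\ge0$. This depends only on $b$. For a real vector field $v=\sum v_ne^{in\theta}$ with flow $\phi_t$, let $\delta_v$ denote the derivative along $\phi_t\circ\psi$ at $t=0$.

For $Q=\sum_{n\ge1}Q_ne^{inw}$ put
$$\langle Q,v\rangle=\operatorname{Im}\sum_{n\ge1}Q_nv_{-n}=\frac2\pi\operatorname{Re}\int_0^\infty\!\!\int_0^{2\pi}y^2\,Q\,\partial_y^2U\,d\theta\,dy,\tag{2.1.1}$$
where $U$ is the Poisson extension of $v'$. The second equality is checked term by term. We use the known formulas ([KY], [TT], [MW])
$$\delta_v\log a=\langle P,v\rangle,\qquad\delta_vR_0=-\tfrac16\langle S,v\rangle.\tag{2.1.2}$$

The second can be seen as follows. The image under $\psi$ of the negative Hardy space is the graph of the operator with kernel
$$\sum Z_{jk}z^j\zeta^k=\frac{\sqrt{f'(z)f'(\zeta)}}{f(z)-f(\zeta)}-\frac1{z-\zeta}=\frac{z-\zeta}{12}\{f,\zeta\}+O((z-\zeta)^2).$$
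The field $ie^{-in\theta}\partial_\theta$ sends the half-density $z^j$ to $(j+\frac{1-n}2)z^{j-n}$. The derivative of $-R_0$ along this field is therefore the trace $\sum_{j+k=n-1}\frac{j-k}2Z_{jk}=S_n/12$.

### §2.2. Almost linear growth.

The variation $b\to b+tk$ corresponds to a field with $v'=k\circ\Psi^{-1}+\text{const}$. For $b\in\mathcal X$ and $k\in\mathcal H$ we therefore define
$$\Omega(b)k=-\frac1{3\pi}\operatorname{Re}\iint y^2\,S\,\partial_y^2U\,d\theta\,dy,\tag{2.2.1}$$
where $U$ is the Poisson extension of $k\circ\Psi^{-1}$. On smooth functions $\Omega$ is the differential of $R_0$.

**(2.2.2) Proposition.** *(a) The map $\Omega:\mathcal X\to\mathcal H^*$ is continuous, and $|\Omega(b)|\le Ce^{C\|b\|}$.*

*(b) If $\|b\|\le A$ and $M=2+|k|$, then*
$$\int_0^1|\Omega(b+tk)k|\,dt\le C_A\,M\log^2M .$$

Proof. (a) If $\mathsf P_y$ is the Poisson kernel, then
$$\partial_y^2U(\theta+iy)=-\int_0^{2\pi}\mathsf P_y'(\theta-\Psi(x))\,k'(x)\,dx.$$
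The norm $\|\mathsf P_y'\|_{L^1}$ is $O(1/y)$ and decays exponentially for large $y$. By (1.2.1)(b), $y^2|S|\le Ce^{C\|b\|}\min(1,y^{1/6})$. This gives the bound. It also shows that the contributions of very small and very large $y$ are uniformly small for bounded $\|b\|$. On the remaining compact range, $S$ and $\Psi$ depend continuously on $b$.

(b) Constants may now depend on $A$. Fix $t$, and let $\Psi$ and $S$ belong to $b_t=b+tk$, so that $\|b_t\|\le CM$. Writing $\tilde k=k\circ\Psi^{-1}$, we have
$$|\partial_y^2U(\theta+iy)|\le C\int_{\mathbb R}\frac{|\tilde k(\theta')-\tilde k(\theta)|}{(y+|\theta'-\theta|)^3}\,d\theta' .$$
Insert this and (1.2.1)(b) in (2.2.1), and integrate over $y$. The result is
$$|\Omega(b_t)k|\le C\int_0^{2\pi}dx\int_{\mathbb R}|\Delta|\,\min\big(1,(M^3|\rho|)^{1/6}\big)\frac{d\rho}{\rho^2},\tag{2.2.3}$$
where
$$\Delta=k(x')-k(x),\qquad\rho=\frac{\Psi(x')-\Psi(x)}{\Psi'(x)}=\int_x^{x'}e^{b_t-b_t(x)} .$$

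Let $m=m(x)$ be $1$ plus the Hardy–Littlewood maximal function of $k'$. Then $|\Delta|\le m|x'-x|$ and $\int m\,dx\le CM$. Also $|\Delta|\le CM$. We split the inner integral into three parts.

*The range $|x'-x|\le1/m$.* Here $d\rho/dx'$ is comparable to $1$. The contribution is at most
$$Cm\int_0^C\min\big(1,(M^3\rho)^{1/6}\big)\frac{d\rho}\rho\le Cm\log M.$$

*The range $|x'-x|>1/m$, $\;t|\Delta|\le6\log M$.* Here $|\rho|\ge1/(Cm)$. The contribution is at most $Cm\min(M,t^{-1}\log M)$.

*The range $t|\Delta|>6\log M$.* The function $k$ varies by at most $1$ on intervals of length $M^{-2}$, so $|x'-x|>M^{-2}$. Integrate $e^{b_t-b_t(x)}$ over such intervals next to $x$ and $x'$, and over their periodic translates. This gives
$$|\rho|\ge C^{-1}M^{-2}\max(1,e^{t\Delta})\,(1+|x'-x|).$$
Since $d\rho\le Ce^{t\Delta}dx'$, the contribution is at most
$$C\int M^5e^{-t|\Delta|}(1+|x'-x|)^{-2}dx'\le C.$$

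Hence $|\Omega(b_t)k|\le CM\big(\log M+\min(M,t^{-1}\log M)\big)$. Now integrate over $t$. //

### §2.3. The cocycle.

Let $\phi$ be a $C^3$ diffeomorphism and $b\in\mathcal X$. Composition with $\phi$ replaces $b$ by $b+k$, where $k=\log\Phi'\circ\Psi\in\mathcal H$. Put
$$\mathcal J_{c,h}(\phi,\psi)=\exp\Big(-c\int_0^1\Omega(b+tk)k\,dt\Big)\Big(\frac{a(\phi\circ\psi)}{a(\psi)}\Big)^{16h}.\tag{2.3.1}$$
By (2.2.2)(a), this is the continuous extension from smooth $\psi$ of $|\sigma_{c,h}(\phi\circ\psi)/\sigma_{c,h}(\psi)|^2$, the factor appearing in [P, (3.3.37)].

For the flow of a smooth field $v$, (2.1.2) and continuity give
$$\log\mathcal J_{c,h}(\phi_t,\psi)=\int_0^t\varrho_v(\phi_{s}\circ\psi)\,ds,\qquad\varrho_v=\tfrac c6\langle S,v\rangle+16h\langle P,v\rangle.\tag{2.3.2}$$
By (1.1.2) and (2.1.1), uniformly in $\psi$,
$$|\varrho_v|\le C_{c,h}\|v\|_*,\qquad\|v\|_*=\iint|\partial_y^2U|\,d\theta\,dy.\tag{2.3.3}$$

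## §3. The measures $\nu_{\beta,c,h}$, $\beta>0$, $c,h\in\mathbb R$.

### §3.1. The Malliavin–Shavgulidze measure.

Under $\nu_\beta$, the function $b$ is a Brownian bridge. Its law is the Gaussian measure on $\mathcal X$ with Cameron–Martin norm $\sqrt\beta\,|k|$. As in [BLW], the point $\psi(1)$ is uniform and independent of $b$. Put
$$W=\beta\,\Psi'\circ\Psi^{-1}.$$
For every $C^3$ diffeomorphism $\phi$,
$$\frac{d\nu_\beta(\phi\circ\psi)}{d\nu_\beta(\psi)}=\exp\int_0^{2\pi}\{\Phi,\theta\}\,W(\theta)\,d\theta.\tag{3.1.1}$$
Conversely, every finite measure on $C^1$ diffeomorphisms which obeys (3.1.1) is a multiple of $\nu_\beta$ ([BLW, Theorems 2 and 4]).

We use three standard Gaussian facts [Bo]:

- Fernique's theorem: $e^{C\|b\|}$ is integrable for every $C$.
- The Poincaré inequality: $\operatorname{Var}Y\le\beta^{-1}E|dY|^2$.
- Borell's inequality: if $\nu_\beta(\mathcal A)\ge\frac12$, then $\mathcal A+\{|k|\le r\}$ has measure at least $1-e^{-\beta r^2/2}$.

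### §3.2. Existence and finiteness.

Let $b_n$ be the $n$th Fejér mean of $b$.

**(3.2.1) Proposition.** *The variables $R_0(b_n)-ER_0(b_n)$ converge in $L^2(\nu_\beta)$. The limit has a version $R$, defined on a set of full measure invariant under translation by $\mathcal H$, such that*
$$R(b+k)-R(b)=\int_0^1\Omega(b+tk)k\,dt,\qquad k\in\mathcal H.\tag{3.2.2}$$
*For $r\ge2$,*
$$\nu_\beta\{|R|>C_\beta\,r\log^2r\}\le e^{-\beta r^2/2}.$$

Proof. The Fejér operators are contractions of $\mathcal X$ and self-adjoint contractions of $\mathcal H$. They converge strongly to the identity in both spaces.

The differential of $b\mapsto R_0(b_n)$ is $k\mapsto\Omega(b_n)k_n$. By (2.2.2)(a) it converges in norm to $\Omega(b)$, and it is dominated by $Ce^{C\|b\|}$. The Poincaré inequality now shows that the centered variables are Cauchy in $L^2$.

Define $R$ as the limit along a subsequence which converges almost surely. For all $b\in\mathcal X$ and $k\in\mathcal H$, the difference $R_0(b_n+k_n)-R_0(b_n)$ converges to the right side of (3.2.2). So the set of convergence is $\mathcal H$-invariant, and (3.2.2) holds on it.

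Choose $A$ so that $\mathcal A=\{\|b\|\le A,\ |R|\le A\}$ has measure at least $\frac12$. By (2.2.2)(b), $|R|\le Cr\log^2r$ on $\mathcal A+\{|k|\le r\}$. Apply Borell's inequality. //

We come to the main result.

**(3.2.3) Theorem.** *Let $\beta>0$ and $c,h\in\mathbb R$.*

*(a) Up to a constant factor, there is exactly one nonzero $\sigma$-finite measure $\nu_{\beta,c,h}\ll\nu_\beta$ such that*
$$\frac{d\nu_{\beta,c,h}(\phi\circ\psi)}{d\nu_{\beta,c,h}(\psi)}=\frac{d\nu_\beta(\phi\circ\psi)}{d\nu_\beta(\psi)}\,\mathcal J_{c,h}(\phi,\psi)$$
*for all $C^3$ diffeomorphisms $\phi$. It is $e^{-cR}a^{16h}\nu_\beta$.*

*(b) This measure is finite. Its density and the reciprocal of its density lie in $L^p(\nu_\beta)$ for all $p<\infty$.*

*(c) The function $Z_\beta(c,h)=\int e^{-cR}a^{16h}d\nu_\beta$ is entire on $\mathbb C^2$, of order at most $2$.*

Proof. By (3.2.1), (1.2.1)(a) and the Gaussian tail of $\operatorname{osc}b$, for every $\epsilon>0$ and $t\ge1$,
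$$\int\exp\big(t|R|+t\log(1/a)\big)\,d\nu_\beta\le\exp(C_{\beta,\epsilon}\,t^{2+\epsilon}).$$
This proves (b) and (c). The transformation law follows from (3.2.2) and (2.3.1).

Suppose a second measure has the same law, and let $Y$ be its density with respect to the first. Then $Y$ is almost everywhere invariant under each $\phi$. So $\min(Y,n)\nu_\beta$ is finite and satisfies (3.1.1), and hence is a multiple of $\nu_\beta$. Thus $Y$ is constant. //

From now on $\nu_{\beta,c,h}$ is normalized to be a probability measure. By uniqueness it is the measure of [P] when $c,h\ge0$.

## §4. On the Support of the Limits.

In this section $(c,h)\in\mathbb R^2$ is fixed, and constants may depend on it. Expectations and $L^p$ norms refer to $\nu_{\beta,c,h}$.

### §4.1. Regularity of $W$.

**(4.1.1) Lemma.** *The laws of $W$, for $0<\beta\le1$, are tight in $C(S^1)$.*

Proof. We first record an integration by parts formula. For smooth $K$,
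$$\delta_v\int KW=\int(vK'+2v'K)W.$$
Let $Y$ be a polynomial in such integrals, and put
$$Y^\sharp=\delta_vY+Y\Big(\int v'''W+\varrho_v\Big).$$
Both $Y$ and $Y^\sharp$ are integrable, by (3.2.3)(b) and the bound $W\le\beta e^{\operatorname{osc}b}$.

Let $\rho_t$ be the Radon–Nikodym derivative for $\phi_t$. By (3.1.1) and (2.3.2), the $t$-derivative of $Y(\phi_t\circ\psi)\rho_t$ is $Y^\sharp(\phi_t\circ\psi)\rho_t$. The expectations of these two expressions are $EY$ and $EY^\sharp$ for every $t$. Integrating in $t$, we get
$$EY^\sharp=0.\tag{4.1.2}$$

Fix $w$ with $y=\operatorname{Im}w\le1$. Let $v$ be the real or imaginary part of $y^2\sum_{n\ge1}e^{in(w-\theta)}$, and let $X=\int v'''W$. Then $X$ is the real or imaginary part of $iy^2\mathcal B(w)$, where
$$\mathcal B(w)=\sum_{n\ge1}n^3e^{inw}\int We^{-in\theta}d\theta.$$
By (1.1.2), $|\varrho_v|\le C$. On the period centered at $\operatorname{Re}w$ we have $|v^{(j)}(\theta)|\le C_jy^2|w-\theta|^{-j-1}$. Hence $|\delta_vX|\le Cy^{-1}\sup W$.

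Let $m=\|\sup W\|_{L^4}$, which is finite. Formula (4.1.2) with $Y=X^3$ gives
$$\|X\|_{L^4}^4\le Cy^{-1}m\,\|X\|_{L^4}^2+C\|X\|_{L^4}^3 .$$
Therefore $\|\mathcal B(w)\|_{L^4}\le C(1+m)^{1/2}y^{-5/2}$.

Up to a constant factor, $\mathcal B$ is the third derivative of the analytic part of $W$. Integrating twice from $y=\infty$ shows that the gradient of the Poisson extension of $W$ has $L^4$ norm at most $C(1+m)^{1/2}y^{-1/2}$. Consequently
$$\|W(\theta)-W(\theta')\|_{L^4}\le C(1+m)^{1/2}|\theta-\theta'|^{1/2}.$$
By Kolmogorov's criterion, the $\frac15$-Hölder seminorm of $W$ has $L^4$ norm at most $C(1+m)^{1/2}$. Finally $\min W\le\beta\le1$, so $m\le1+C(1+m)^{1/2}$. Thus $m\le C$, and tightness follows. //

### §4.2. The quasisymmetric group is a null set.

**(4.2.1) Theorem.** *Let $\mu$ be a weak limit in $\mathcal F$ of $\nu_{\beta_n,c,h}$, where $\beta_n\to0$. Then $\mu(\mathcal D_{qs})=0$.*

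Proof. By (4.1.1) and Skorokhod's theorem we may pass to a subsequence and assume that, almost surely, the triples of $\psi_n$ converge in $\mathcal F$ and $W_n\to W$ uniformly. Let $\mathcal Q$ be the event that the limiting triple belongs to some $\psi\in\mathcal D_{qs}$. On $\mathcal Q$ we have $f_n\to f$ and $g_n\to g$ locally uniformly.

*Step 1: $W=0$ on $\mathcal Q$.* Suppose $W(\theta_0)>0$. Take $\kappa=\beta_n$ in (1.1.3). On a fixed disk about $\theta_0$ the maps $H_n$ are injective, and their dilatation is at most $\max(W_n,1/W_n)\le C$. They converge to a nonconstant map on the upper half of the disk. So a subsequence converges to a quasiconformal embedding of the whole disk.

The image of the lower half is an open set. Each of its points is a limit of points $g_n(z_n)$ with $|z_n|\downarrow1$. By univalence and Hurwitz's theorem, such a limit lies in neither $f(D)$ nor $g(D^*)$. But the complement of these two domains is a quasicircle, which has no interior.

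*Step 2: a lower bound for translates.* Let $\phi$ be the time one flow of a smooth field $v$. Extend $\phi$ quasiconformally to $D$, so that it is the identity near $0$. The welding maps of $\phi\circ\psi_n$ are $\omega_n\circ f_n\circ\phi^{-1}$ and $\omega_n\circ g_n$. Here $\omega_n$ is the normalized quasiconformal map whose Beltrami coefficient is that of $\phi\circ f_n^{-1}$ on $f_n(D)$, and zero elsewhere.

On $\mathcal Q$ these coefficients converge almost everywhere, because a quasicircle has area zero. So the triple of $\phi\circ\psi_n$ converges to that of $\phi\circ\psi$.

For continuous $Y\ge0$ on $\mathcal F$, (3.2.3) gives
$$E\,Y(\psi_n)=E\Big[Y(\phi\circ\psi_n)\,\mathcal J_{c,h}(\phi,\psi_n)\exp\int\{\Phi,\theta\}W_n\Big].$$
Restrict the right side to $\mathcal Q$, and use Step 1, (2.3.3) and Fatou's lemma. It follows that
$$\mu(\phi\mathcal E)\ge e^{-C\|v\|_*}\mu(\mathcal E)\quad\text{for Borel }\mathcal E\subset\mathcal D_{qs}.\tag{4.2.2}$$

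*Step 3: infinitely many disjoint translates.* Let $\mathcal E_K$ be the set of $\psi$ having a $K$-quasiconformal extension to $D$. Choose $v\in C_c^\infty(0,1)$ whose time one flow distorts the cross-ratio of some four points of $(0,1)$ by more than any element of $\mathcal E_{K^2}$ can.

Let $\phi_j$ be the time one flows of the fields $\epsilon_jv((\theta-\theta_j)/\epsilon_j)$, placed on short disjoint arcs. The integral defining $\|\cdot\|_*$ is invariant under this rescaling on the line. So these fields have uniformly bounded norms.

For $i\ne j$ we have $\phi_i^{-1}\circ\phi_j\notin\mathcal E_{K^2}$, so the sets $\phi_j\mathcal E_K$ are disjoint. By (4.2.2) each has measure at least $C^{-1}\mu(\mathcal E_K)$. Hence $\mu(\mathcal E_K)=0$ for every $K$. //

## §5. The limit for $c=h=0$.

### §5.1. The Brownian tree.

Let $B$ be a standard Brownian bridge on $\mathbb R/2\pi\mathbb Z$, and let $x_*$ be its minimum point. Write $x\sim x'$ if $B(x)=B(x')$ and $B$ is at least this value on one of the arcs joining $x$ to $x'$. By Vervaat's theorem [V], $B(x_*+\cdot)-B(x_*)$ is a Brownian excursion. So the quotient $\mathcal T=S^1/\!\sim$ is Aldous' continuum random tree [A], rooted at $x_*$.

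For $\ell>\min B$, an *excursion above $\ell$* is a component $(p,q)$ of $\{B>\ell\}$. Its *height* is the maximum of $B-\ell$ on it. We call its pair of endpoints a *chord of level $\ell$*. For large $j$ put
$$\epsilon=2^{-j},\qquad\eta=j\epsilon,\qquad r_j=\epsilon^2/j^2,\qquad\bar r_j=j^4\epsilon^2 .$$

**(5.1.1) Lemma.** *Almost surely, the following hold for all large $j$ and all intervals $J$ of the circle.*

*(a) If $|J|\le r_j$, then $\operatorname{osc}_JB\le\frac\epsilon2(|J|/r_j)^{1/3}$.*

*(b) If $\operatorname{osc}_JB\le2\eta$, then $|J|\le\bar r_j$.*

*(c) For every $\ell$, if $B\ge\ell-\epsilon$ on $J$, then $J$ contains at most $Cj/\log j$ excursions above $\ell$ of height at least $\eta$.*

Proof. Part (a) follows from Lévy's modulus of continuity. For (b), the probability that $B$ oscillates by at most $2\eta$ on a given interval of length $\bar r_j/2=j^2\eta^2/2$ is at most $Ce^{-j^2/C}$. Sum over a grid of such intervals and apply Borel–Cantelli.

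For (c), split $J$ at $0$ and $\pi$. By absolute continuity and time reversal it suffices to treat Brownian motion on $[0,\pi]$. Suppose $J$ contains $k+1$ such excursions.

Choose $m\in\epsilon\mathbb Z$ with $\ell\le m<\ell+\epsilon$. By (a), there is a time $t_0\in r_j\mathbb Z$ in the first excursion with $B(t_0)>m$. The first $k$ upcrossings from $m$ to $m+\eta-\epsilon$ after $t_0$ take place in $J$. So none of them visits $m-2\epsilon$.

For fixed $(t_0,m)$, the strong Markov property bounds the probability of this by $(2\epsilon/(\eta+\epsilon))^k\le(2/j)^k$. We may assume $|m|\le j$, which leaves at most $C2^{4j}$ pairs. Take $k=\lceil10j/\log j\rceil$ and apply Borel–Cantelli. //

Given $\alpha\in[0,\epsilon)$, select the chords whose level lies in $\alpha+\epsilon\mathbb Z$ and whose height is at least $\eta$. There are finitely many, and they do not cross. For all but countably many $\alpha$ their endpoints are distinct. Let $T_\alpha$ be the set of endpoints. It cuts the circle into *arcs*, and the chords cut the disk into *faces*. We need three properties.

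First, *every arc has length at most $\bar r_j$*. If $B$ oscillated by more than $\eta+\epsilon$ on an arc, a selected excursion containing its maximum would end inside the arc. So (5.1.1)(b) applies.

Second, *every face has at most $Cj/\log j$ arcs*. All but at most one of its chords have a common level $\ell$, and they lie in an interval on which $B\ge\ell-\epsilon$. So (5.1.1)(c) applies.

Third, the measure $\mu_j=\epsilon^{-1}\int_0^\epsilon\sum_{t\in T_\alpha}\delta_t\,d\alpha$ satisfies
$$\mu_j(J)\le(|J|/r_j)^{1/3}\quad\text{for }|J|\le r_j.\tag{5.1.2}$$
Indeed, by (5.1.1)(a), $J$ meets at most one selected level. It contains at most one left endpoint and one right endpoint at that level. The set of $\alpha$ for which it meets a selected level has measure at most $\operatorname{osc}_JB$.

### §5.2. Rigidity.

Fix a path $B$ as in (5.1.1). Use the coordinates $z=e^{ix+y}$ on $D^*$. Let $\mathcal O$ be the space of holomorphic functions $X=\sum X_nz^n$ on $1<|z|<\infty$ having finite Dirichlet integral over $0<y<1$.

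For an arc $I$, let $\gamma_I$ be the path along the two sides and the top of the square $I\times[0,|I|]$. Let $L_X(I)$ be the length of $X(\gamma_I)$, and put
$$\mathcal L_j(X)=\frac1\epsilon\int_0^\epsilon\ \sum_{\text{faces }\Pi}\Big(\sum_{I\subset\partial\Pi}L_X(I)\Big)^2d\alpha .$$

**(5.2.1) Proposition.** *For every $X\in\mathcal O$, $\ \liminf_{j\to\infty}\mathcal L_j(X)=0$.*

Proof. Divide each $\gamma_I$ at height $r_j$.

On the upper part, $\int ds/y\le C\log j$. By Cauchy–Schwarz and the sub-mean value property, the squared length of its image is at most $C\log j\iint_{N_I}|\nabla X|^2$. Here $N_I$ is the union of the disks of radius $y/2$ about the points of the upper part.

A point $(x,y)$ lies in $N_I$ only if $|I|\ge2y/3$ and $\operatorname{dist}(x,I)\le y$. So the sets $N_I$ have bounded overlap. They lie in the strip $r_j/2\le y\le2\bar r_j$.

The image of the lower part has length at most the sum of $\Lambda_X(t,r_j)$ over the two endpoints $t$, provided $|I|\ge r_j$. These terms are controlled by (1.3.1) and (5.1.2).

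If $|I|<r_j$ we must add the top of the square. By the sub-mean value property, the squared length of its image is at most $C\iint|\nabla X|^2$ over the region $|x-t|\le3y\le6r_j$, where $t$ is an endpoint of $I$. By (5.1.2), the integral of this bound against $\mu_j$ is at most $C\iint_{y\le2r_j}(y/r_j)^{1/3}|\nabla X|^2$.

Each face has at most $Cj/\log j$ arcs. One more application of Cauchy–Schwarz therefore gives
$$\mathcal L_j(X)\le Cj\iint K_j(y)|\nabla X|^2,\qquad K_j(y)=\min\big(1,(y/r_j)^{1/6}\big)\,1_{\{y\le2\bar r_j\}}.$$

Fix $y$. The indices with $r_j\le y\le2\bar r_j$ are comparable to one another, and there are $O(\log j)$ of them. For the indices with $r_j>y$, the values $K_j(y)$ are dominated by a geometric series. Thus $\sum_jK_j(y)/\log j\le C$, and so
$$\sum_j\frac{\mathcal L_j(X)}{j\log j}<\infty .$$
Since $\sum1/(j\log j)$ diverges, the proposition follows. //

Say that $X\in\mathcal O$ *respects* $B$ if, for almost every $\ell$, its radial limits at the two ends of each chord of level $\ell$ exist and agree.

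**(5.2.2) Corollary.** *If $X\in\mathcal O$ respects $B$, then $\sum_{n\in\mathbb Z}n|X_n|^2=0$. In particular, if $X$ is also bounded at $\infty$, it is constant.*

Proof. For almost every $\alpha$, the paths $X(\gamma_I)$ belonging to one face join to form a closed rectifiable curve. The integral of $\bar w\,dw$ around a closed curve is bounded by the square of its length. So the average over $\alpha$ of $\big|\sum_I\int_{\gamma_I}\bar X\,dX\big|$ is at most $\mathcal L_j(X)$.

By Stokes' theorem, $\sum_I\int_{\gamma_I}\bar X\,dX$ differs from $2\pi i\sum n|X_n|^2$ by at most $C\iint_{y\le\bar r_j}|\nabla X|^2$. This tends to zero. Now apply (5.2.1). //

### §5.3. The factors $u$ and $diag$.

Realize all the measures $\nu_\beta$ on one probability space by taking
$$b=-\lambda B,\qquad\lambda=\beta^{-1/2}.$$
Put $F_\lambda=\overline{diag}\cdot f$ and
$$G_\lambda(z)=\overline{diag}\cdot g(z)=1/\overline{u(1/\bar z)}=z+O(1).$$
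The maps $G_\lambda$ form a normal family, with uniformly bounded Dirichlet integral over $0<y<1$. By the area theorem, $F_\lambda(D)$ has area at most $\pi$.

**(5.3.1) Theorem.** *Almost surely, as $\beta\downarrow0$, we have $diag\to0$, and $G_\lambda$ converges uniformly on $|z|\ge1$ to a map $G$. For $x,x'$ on the circle,*
$$G(e^{ix})=G(e^{ix'})\iff x\sim x' .$$
*Thus $G(S^1)$ is homeomorphic to $\mathcal T$. It has area zero. The map $G$ is the only univalent function $z+O(1)$ on $D^*$ which extends continuously to $S^1$, is constant on equivalence classes, and vanishes at $e^{ix_*}$.*

Proof. Take any sequence $\lambda\to\infty$ along which $G_\lambda$ converges locally uniformly to some $G$. We shall pass to further subsequences.

*Step 1: chords become short.* Fix a rational $x_0$ and a compact interval $\mathcal I\subset(\min B,B(x_0))$. For $\ell\in\mathcal I$, let $(p(\ell),q(\ell))$ be the excursion above $\ell$ containing $x_0$. Define $p_\lambda(\ell)<x_0<q_\lambda(\ell)$ by
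$$\int_{p_\lambda}^{x_0}e^{-\lambda B}=\int_{x_0}^{q_\lambda}e^{-\lambda B}=e^{-\lambda\ell}.$$
By Laplace's method, $-\lambda^{-1}\log\int_{x_0}^xe^{-\lambda B}\to\min_{[x_0,x]}B$. So $p_\lambda\to p$ and $q_\lambda\to q$ for all but countably many $\ell$.

The points $\Psi(p_\lambda)$ and $\Psi(q_\lambda)$ are $\Psi(x_0)\mp\rho$, where
$$\rho=2\pi e^{-\lambda\ell}\Big/\int_0^{2\pi}e^{-\lambda B}.$$
This tends to zero uniformly on $\mathcal I$. Join the two points by a semicircle in the upper half of the $w$-plane. Let $\zeta_\lambda(\ell)$ be the length of its image under $F_\lambda(e^{iw})$. Since $d\rho/\rho=-\lambda\,d\ell$, the length–area inequality gives
$$\int_{\mathcal I}\zeta_\lambda(\ell)^2\,d\ell\le\pi^2/\lambda.\tag{5.3.2}$$

The points $p_\lambda$ and $q_\lambda$ stay a fixed distance from $x_0$. By (1.3.2), the images of Lebesgue measure on $\mathcal I$ under these maps give mass at most $C|J|^{1/3}$ to each interval $J$, uniformly for large $\lambda$. Hence (1.3.1) gives
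$$\int_{\mathcal I}\Lambda_{G_\lambda}(q_\lambda(\ell),r)^2\,d\ell\le Cr^{1/3}.$$
The same bound holds for $p_\lambda$, and for $G$ with $p$ and $q$. Together with locally uniform convergence, this shows that
$$\int_0^1\big|\partial_yG_\lambda(q_\lambda(\ell),y)-\partial_yG(q(\ell),y)\big|\,dy\to0\tag{5.3.3}$$
in measure on $\mathcal I$, and likewise for $p$.

Take a diagonal subsequence. For almost every $\ell$ and every chord of level $\ell$, we now have approximating endpoints for which $\zeta_\lambda\to0$ and (5.3.3) holds. In particular, $G$ respects $B$.

*Step 2: uniform convergence.* Let $\delta>0$. By (5.2.1), choose $j$ and $\alpha$ so that $\sum_{I\subset\partial\Pi}L_G(I)<\delta$ for every face, and so that Step 1 applies to all the selected levels.

Replace each chord by its approximation. For large $\lambda$ the endpoints keep their cyclic order. So the semicircles are disjoint, and they cut the domain of $F_\lambda$ into faces with the same pattern.

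For one face, take the union of its image under $F_\lambda$ and the images under $G_\lambda$ of the squares over its arcs. This is a compact plane set. Its boundary lies on the closed curve formed by the images of the semicircles and of the paths $\gamma_I$. By Step 1, this curve has length less than $\delta$ for large $\lambda$.

Hence $G_\lambda$ oscillates by less than $\delta$ on each arc. This proves equicontinuity on $S^1$. By the maximum principle the convergence is uniform on $|z|\ge1$, and $G$ is continuous there.

*Step 3: identification.* We have $\int G_\lambda(e^{ix})\,d\Psi(x)=2\pi F_\lambda(0)=0$, and $d\Psi\to2\pi\delta_{x_*}$. Thus $G(e^{ix_*})=0$.

The difference of two limits is bounded at $\infty$ and respects $B$. By (5.2.2) it is constant, and hence zero. This proves convergence as $\beta\downarrow0$, and also the uniqueness assertion.

Applied to $G$ itself, (5.2.2) says that equality holds in the area theorem. So the complement of $G(D^*)$ has area zero. By Fatou's lemma,
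$$\pi|diag|^2\le\operatorname{area}F_\lambda(D)=\pi\Big(1-\sum_{n\ge1}n|(G_\lambda)_{-n}|^2\Big)\longrightarrow0 .$$

*Step 4: the identifications.* Every chord of level $\ell$ is a limit of chords of levels $\ell'\downarrow\ell$. By continuity, $G$ identifies the ends of every chord. The local minima of $B$ have distinct values, so equivalent points are linked by at most two chords. Thus $G$ is constant on equivalence classes.

Conversely, suppose that $x\not\sim x'$ but $G(e^{ix})=G(e^{ix'})$. Let $m$ be the larger of the minima of $B$ on the two arcs between $x$ and $x'$. We may assume $B(x)>m$. For each $\ell\in(m,B(x))$, the chord $(p(\ell),q(\ell))$ around $x$ separates $x$ from $x'$.

Consider the hyperbolic geodesics of $D^*$ joining these two pairs of points. Their images under $G$ are Jordan curves which cross exactly once inside $G(D^*)$. They must therefore meet again, which forces $G(e^{ip(\ell)})=G(e^{ix})$.

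The set of points $p(\ell)$ carries a nonzero measure with $\mu(J)\le\operatorname{osc}_JB\le C|J|^{1/3}$. So it has positive logarithmic capacity. This contradicts Beurling's theorem that a univalent function takes a given boundary value only on a set of capacity zero ([Po, Chapter 9]). //

### §5.4. The factor $l$.

The remaining factor depends on the behavior of $B$ at distance of order $\beta$ from its minimum. Let $V(t)$ and $V(-t)$, $t\ge0$, be independent three-dimensional Bessel processes started at $0$. Let $\Theta$ be an independent uniform angle, and put
$$\Psi_\infty(t)=\Theta+2\pi\int_0^te^{-V}\Big/\int_{\mathbb R}e^{-V}.$$
This is a $C^1$ diffeomorphism of $\mathbb R$ onto the circle with one point $\theta_\infty$ removed. Use it to glue the lower half-plane to $D$. The gluing is locally bi-Lipschitz, so the result is a simply connected open Riemann surface $\Sigma$.

**(5.4.1) Lemma.** *Almost surely $\Sigma$ is conformally equivalent to $\mathbb C$.*

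Proof. For an integer $\lambda$, the process $V_\lambda(x)=V(\lambda^2x)/\lambda$ has the law of $V$. For $\ell\in[1,2]$ define $p$ and $q$ by
$$\int_{-\infty}^pe^{-\lambda V_\lambda}=\int_q^\infty e^{-\lambda V_\lambda}=e^{-\lambda\ell}.$$
Let $\delta>0$. By Laplace's method and the transience of $V$, there are $K$ and $K'$ such that the following event has probability at least $1-\delta$ for all large $\lambda$:

- both $-p$ and $q$ lie in $[1/K,K]$ for all $\ell\in[1,2]$;
- $V_\lambda$ is $\frac13$-Hölder with constant $K'$ on $[-K-1,K+1]$.

So, with probability at least $1-\delta$, this event occurs for infinitely many $\lambda$. Assume that it does, and suppose that $X:\Sigma\to D$ is a conformal bijection.

Consider the loop made of two pieces. One is the three sides of the square below $[\lambda^2p,\lambda^2q]$. The other is the semicircle about $\theta_\infty$ joining its endpoints in $D$. For large $\lambda$ this loop surrounds $\{|z|<\frac12\}\subset D$. So the length of its image under $X$ is bounded below.

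As in (5.3.2), the mean over $\ell$ of the squared length of the image of the semicircle is at most $\pi^2/\lambda$. For the square, apply (1.3.2), (1.3.1) and the sub-mean value property after rescaling. The corresponding mean is at most $C_{K,K'}$ times the Dirichlet integral of $X$ over the part of the half-plane where $|w|\ge\lambda^2/(2K)$. Both bounds tend to zero, a contradiction. //

Let $f_V\in\mathcal S$ be the restriction to $D$ of the uniformizing map of $\Sigma$, normalized at $0$. Put
$$V^\beta(t)=\beta^{-1/2}\big(B(x_*+\beta t)-B(x_*)\big).$$
We use the standard description of Brownian motion near its minimum (compare [AGP]). As $\beta\downarrow0$,
$$\Big(B,\ V^\beta,\ \int_{|t|\le\pi/\beta}e^{-V^\beta}\Big)\longrightarrow\Big(B,\ V,\ \int_{\mathbb R}e^{-V}\Big)\tag{5.4.2}$$
in law, with $V$ independent of $B$.

To see this, note that by Vervaat's theorem the law of $B(x_*+t)-B(x_*)$, $|t|\le1$, is absolutely continuous with respect to that of $V$. For $V$ the rescaling is exact, and asymptotic independence follows from Blumenthal's zero–one law. Both conclusions survive an absolutely continuous change of measure. The rest of the circle contributes an exponentially small amount to the integral.

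**(5.4.3) Theorem.** *As $\beta\downarrow0$, $\nu_{\beta,0,0}$ converges weakly in $\mathcal F$ to the law of*
$$(f_V,\ 0,\ u_B),\qquad u_B(z)=1/\overline{G(1/\bar z)},$$
*where $G$ is the map of (5.3.1), and $(V,\Theta)$ is independent of $B$.*

Proof. The angle $\Psi(x_*)$ is uniform and independent of $B$. By (5.3.1), (5.4.2) and Skorokhod's theorem, we may assume that almost surely $(diag,u)\to(0,u_B)$ and that
$$\Psi_\beta(t):=\Psi(x_*+\beta t)$$
converges to $\Psi_\infty$ in $C^1$ on compact sets, with the stated independence.

Define a map on $\Sigma$ as follows. On $D$ it is $f$. On the lower half-plane it is
$$t+iy\longmapsto g\Big(\exp i\big[x_*+\beta\big(\Psi_\beta^{-1}\Psi_\infty(t)+iy\big)\big]\Big).$$
The two definitions agree along the seam. On each compact subset of $\Sigma$, for small $\beta$, this is a quasiconformal embedding into $\mathbb C$, and its dilatation tends to $1$.

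The maps are normalized at $0\in D$, so they form a normal family. Every limit is a normalized conformal embedding of $\Sigma$ into $\mathbb C$. By (5.4.1) there is only one such embedding. Hence $f\to f_V$. //

**(5.4.4) Remarks.** (a) This limit is not invariant, even infinitesimally. Write $f=z+a_2z^2+\cdots$. The left action of the complex field $v=e^{i\theta}$ is $\delta_vf=-iz^2f'$, so $\delta_va_2=-i$. This cannot have mean zero under a probability measure.

(b) The proof of (5.3.1) is deterministic. It applies to any Hölder function which satisfies (5.1.1) and has distinct local minimum values. It does not cover $(c,h)\ne(0,0)$, where the law of $\sqrt\beta\,b$ depends on $\beta$.
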